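\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{A Simple Polynomial-Time Approximation Scheme for \\
the Generalized Incremental Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the generalized incremental knapsack problem, items are irrevocably inserted into a knapsack whose capacity grows over time, and the profit of each item is an arbitrary non-negative function of its insertion period. Faenza, Segev, and Zhang proved that this problem admits a quasi-polynomial time approximation scheme (QPTAS), as well as a polynomial-time $(\frac12-\eps)$-approximation.

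We give a short proof of a statement that implies both results: there is a deterministic polynomial-time approximation scheme (PTAS). The algorithm cuts the horizon into blocks, solves a knapsack problem with constantly many constraints in each block, and returns the union of the solutions. Its analysis rests on one structural lemma, proved by deleting random items from an optimal solution.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

When a budget becomes available gradually, a planner has to decide both what to acquire and when. Incremental optimization models this situation by asking for a nested sequence of solutions, one for each period. The nesting requirement ties the periods together, and can make a well-understood problem such as knapsack much harder to approximate.

\paragraph{Generalized incremental knapsack.} An instance $\cI$ specifies $n$ items with weights $w_i \geq 0$, capacities $0 \leq W_1 \leq \dots \leq W_T$ for $T$ periods, and a profit $p_{it} \geq 0$ for inserting item $i$ in period $t$. All numbers are rational, and $|\cI|$ is the length of their binary encoding. A \emph{chain} is a sequence $\cS = (S_1,\dots,S_T)$ with $\emptyset = S_0 \subseteq S_1 \subseteq \dots \subseteq S_T \subseteq [n]$. Writing $w(A) = \sum_{i \in A} w_i$, we call it \emph{feasible} if $w(S_t) \leq W_t$ for all $t \in [T]$. The task is to find a feasible chain maximizing
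\[ \Phi(\cS) = \sum_{t \in [T]} \ \sum_{i \in S_t \setminus S_{t-1}} p_{it} \ , \]
and $\opt$ denotes the maximum.

\paragraph{Directly-related work.} Already for profits of the form $p_{it} = (T+1-t)\phi_i$, the problem is strongly NP-hard \citep{BSY13}. \citet{FM18} gave a PTAS for this case. For the wider class $p_{it} = \phi_i \sum_{\tau \geq t} \Delta_\tau$ with $\Delta_\tau \geq 0$, \citet{DPS19} obtained a PTAS when $T$ is constant, and \citet{AS20} removed the restriction on $T$.

Arbitrary profits were first treated by \citet{FSZ23}, who gave a polynomial-time $(\frac12-\eps)$-approximation and a QPTAS with running time $|\cI|^{O((\frac{1}{\eps}\log|\cI|)^{O(1)})}$. Their QPTAS passes to a sequencing problem, splits the profit into heavy and light contributions, and handles the latter by Shmoys--Tardos rounding. An iterated boosting procedure then yields a scheme for bounded weight ratios. Finally, this restriction is lifted by clustering the items, recursively uncrossing the clusters, and running an approximate dynamic program over them. We are not aware of a later simplification of this proof, or of an earlier PTAS for the problem.

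\subsection{Results and techniques}

\paragraph{Main result.} We prove the QPTAS theorem by a direct argument, which also brings the running time down to polynomial.

\begin{theorem} \label{thm:intro}
There is a deterministic PTAS for generalized incremental knapsack.
\end{theorem}

The running time is $|\cI|^{O(1/\eps^5)}$, which is within the quasi-polynomial bound above, including its dependence on $\eps$. Thus, we recover the QPTAS of \citet[Thms.~1.2 and~4.1]{FSZ23} at full strength. Taking $\eps = \frac12$ recovers their constant-factor result as well. None of their lemmas is used. Apart from linear programming and a Chernoff bound, we need only the classical approximation scheme for knapsack with constantly many constraints, whose short proof is included.

\paragraph{Main ideas.} We first rewrite the objective so that an item is paid for every period it spends in the knapsack. Solutions for disjoint intervals of time can then be combined by taking their union. No profit is lost if several of them choose the same item, so the only issue is capacity: each interval has to leave room for the items chosen before it.

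If the earlier items were always light in total compared with the later ones, deleting a small random fraction of an optimal solution would create this room. The obstacle is that a few very large items may fill almost all of the knapsack for a long time. We therefore measure the growth of the optimal solution by \emph{truncated} weights. Under this measure, the past can be summarized by a constant number of large items and a bound on the weight of all others. There are polynomially many such summaries, and the best sequence of them is a longest path in an acyclic graph.

\subsection{Related techniques}

The closest precedent for our decomposition is the PTAS of \citet{Sitters21} for the traveling repairman problem on trees and in the plane. He uses a random shift to cut a tour into pieces of geometrically growing length, each with constantly many segments, and joins the pieces by dynamic programming. Shifting itself goes back to \citet{HM85} and \citet{Baker94}, and it was applied to the time horizon of a multistage knapsack problem by \citet{BET19}. Giving up a little profit to create slack in the capacities is an idea developed for unsplittable flow by \citet{GMWZ17}.

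Three of our ingredients have counterparts in \citet{FSZ23}. They mention per-period profits as a special case of their model, they delete items to make room for others, and their dynamic program remembers a small set of large items, of logarithmic size in their case. Our knapsack subroutine is the method of \citet{FC84}, in the multiple-choice form given by \citet{PR12}.

\section{PTAS for General Instances} \label{sec:ptas}

This section proves the following quantitative form of Theorem~\ref{thm:intro}.

\begin{theorem} \label{thm:ptas}
Given any $\eps \in (0,1)$, a feasible chain $\cS$ with $\Phi(\cS) \geq (1-\eps) \cdot \opt$ can be computed deterministically in time $(nT)^{O(1/\eps^5)} \cdot |\cI|^{O(1)}$.
\end{theorem}

\paragraph{Outline.} Section~\ref{subsec:reform} rewrites the objective. Section~\ref{subsec:overview} defines the objects that the algorithm searches over and derives the theorem from three lemmas, which are proved in Sections~\ref{subsec:union}--\ref{subsec:dp}.

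\paragraph{Conventions.} An item of weight zero can be inserted in its most profitable period and set aside. After scaling the weights and capacities, we may therefore assume that $\min_i w_i = 1$. We also assume $n \geq 2$, since otherwise the problem is trivial. Put $W_0 = 0$, write $(s,u]$ for $\{s+1,\dots,u\}$, and fix
\[ m = \lceil 4/\eps \rceil \ , \qquad K = \lceil 8 m \ln m \rceil \ , \qquad \ell = \lceil \log_K w([n]) \rceil = O(|\cI|) \ . \]

\subsection{An equivalent per-period formulation} \label{subsec:reform}

Let $\bar p_{it} = \max_{\tau \geq t} p_{i\tau}$ and $\bar p_{i,T+1} = 0$. We view $q_{it} = \bar p_{it} - \bar p_{i,t+1} \geq 0$ as a reward for holding item $i$ in period $t$, and define
\[ q_t(A) = \sum_{i \in A} q_{it} \ , \qquad \Psi(\cS) = \sum_{t \in [T]} q_t(S_t) \ . \]

\begin{lemma} \label{lem:reform}
Every feasible chain $\cS$ satisfies $\Psi(\cS) \geq \Phi(\cS)$, and can be converted in polynomial time into a feasible chain $\cS'$ with $\Phi(\cS') = \Psi(\cS)$.
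\end{lemma}
\begin{proof}
An item $i$ inserted in period $t$ contributes $\sum_{\tau \geq t} q_{i\tau} = \bar p_{it} \geq p_{it}$ to $\Psi(\cS)$. To obtain $\cS'$, postpone each such item to a period $\tau \geq t$ with $p_{i\tau} = \bar p_{it}$. Postponing preserves feasibility.
\end{proof}

\subsection{Block decomposition and technical overview} \label{subsec:overview}

\paragraph{States.} Let $\lambda_{-1} = 0$, and let $\lambda_k = 2K^{k+2}$ for $k \geq 0$. A \emph{state} is a triple $(k,t,Q)$, where $k \in \{-1,\dots,\ell\}$, $t \in \{0,\dots,T\}$, and $Q$ is a set of at most $K^2$ items. It stands for the promise that, at the end of period $t$, the packed items outside $Q$ weigh at most $\lambda_k$ in total.

\paragraph{Blocks.} Consider states $(a,s,Q)$ and $(b,u,Q')$ with $a < b$ and $s \leq u$. A \emph{block} from the former to the latter consists of item sets $\emptyset = A_s \subseteq A_{s+1} \subseteq \dots \subseteq A_u$ and a set of periods $P \subseteq (s,u]$ that satisfy:
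\begin{enumerate}
\item[(B1)] \emph{Few insertion periods}: $|P| \leq mK^2$, and $A_t = A_{t-1}$ for all $t \in (s,u] \setminus P$.
\item[(B2)] \emph{Room for earlier items}: $w(A_t \cup Q) + \lambda_a \leq W_t$ for all $t \in P$.
\item[(B3)] \emph{Next promise}: $w((A_u \cup Q) \setminus Q') + \lambda_a \leq \lambda_b$.
\end{enumerate}
The \emph{value} of the block is $\sum_{t \in (s,u]} q_t(A_t)$.

\paragraph{Plans.} A \emph{plan} is a sequence of blocks leading from $(-1,0,\emptyset)$ to a state with period $T$, in which each block starts at the state where the previous one ends. Its value is the sum of the values of its blocks. Item sets of different blocks need not be nested or disjoint.

\paragraph{Overview.} We show that plans give feasible chains, that some plan is near-optimal, and that we can optimize over plans efficiently.

\begin{lemma} \label{lem:union}
A plan of value $V$ can be converted in polynomial time into a feasible chain $\cS$ with $\Psi(\cS) \geq V$.
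\end{lemma}

\begin{lemma} \label{lem:structure}
Some plan has value at least $(1 - \frac3m) \cdot \opt$.
\end{lemma}

\begin{lemma} \label{lem:dp}
In time $(nT)^{O(1/\eps^5)} \cdot |\cI|^{O(1)}$, one can deterministically compute a plan whose value is at least $1 - \frac1m$ times the maximum value of a plan.
\end{lemma}

Theorem~\ref{thm:ptas} follows by computing the plan of Lemma~\ref{lem:dp} and applying the conversions of Lemmas~\ref{lem:union} and~\ref{lem:reform}. By Lemma~\ref{lem:structure}, the resulting feasible chain has profit at least $(1-\frac1m)(1-\frac3m) \cdot \opt \geq (1-\eps) \cdot \opt$.

\subsection{Proof of Lemma~\ref{lem:union}: Taking the union of the blocks} \label{subsec:union}

Start with $S_0 = \emptyset$ and process the blocks in order. For a block from $(a,s,Q)$ to $(b,u,Q')$, put $S_t = S_s \cup A_t$ for $t \in (s,u]$. This defines a chain, and $\Psi(\cS) \geq V$ because $S_t \supseteq A_t$ and the rewards are non-negative.

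We check by induction that all capacities and promises are respected. The promise of $(-1,0,\emptyset)$ is trivial. Suppose that $w(S_s \setminus Q) \leq \lambda_a$ when the above block begins, and note that
\[ S_t \subseteq (A_t \cup Q) \cup (S_s \setminus Q) \qquad \text{for } s \leq t \leq u \ . \]
For $t \in P$, this inclusion and (B2) give $w(S_t) \leq W_t$. For $t \in (s,u] \setminus P$, condition (B1) gives $w(S_t) = w(S_{t-1}) \leq W_{t-1} \leq W_t$. Finally, the inclusion for $t = u$ and (B3) give $w(S_u \setminus Q') \leq \lambda_b$, which is the next promise. \qed

\subsection{Proof of Lemma~\ref{lem:structure}: A near-optimal plan} \label{subsec:structure}

Let $\cS$ be an optimal chain, so that $\Psi(\cS) \geq \opt$ by Lemma~\ref{lem:reform}. The construction below, including its random choices, is used only in the analysis.

\paragraph{Phases.} For $k \geq 0$, define the \emph{truncated weight} of an item set $A$ by
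\[ \mu_k(A) = \sum_{i \in A} \min \left\{ \frac{w_i}{K^k}, 1 \right\} \ , \qquad \text{and note that} \qquad \frac{\mu_k(A)}{K} \leq \mu_{k+1}(A) \leq \mu_k(A) \ . \]
Let $t_k$ be the largest $t \in \{0,\dots,T\}$ with $\mu_k(S_t) < K^2$, and let $t_{-1} = 0$. Then $t_{-1} \leq t_0 \leq \dots \leq t_\ell$, and $t_\ell = T$ since $\mu_\ell([n]) \leq 1$. We call the possibly empty interval $(t_{k-1},t_k]$ \emph{phase $k$}. If $t$ lies in phase $k \geq 1$, then $\mu_{k-1}(S_t) \geq K^2$, and hence
\begin{equation} \label{eq:many}
\mu_k(S_t) \geq K \ .
\end{equation}

Split each phase $k$ into at most $K^2$ intervals, called \emph{runs}, according to the value of $\lfloor \mu_k(S_t) \rfloor \in \{0,\dots,K^2-1\}$. Let $\bar t$ be the last period of the run containing $t$. Since $\mu_k(S_{\bar t} \setminus S_t) < 1$, no item of $S_{\bar t} \setminus S_t$ is affected by the truncation. Therefore, for $t$ in phase $k \geq 0$,
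\begin{equation} \label{eq:run}
w(S_{\bar t} \setminus S_t) < K^k \ .
\end{equation}

\paragraph{Creating slack.} Let $R$ contain each item independently with probability $\frac1m$, and let $r$ be uniform in $\{0,\dots,m-1\}$. A period $t$ in phase $k$ is \emph{good} if both of the following hold:
\begin{enumerate}
\item[(G1)] $k - 1 \not\equiv r \pmod m$.
\item[(G2)] $k = 0$ or $w(S_t \cap R) \geq 3K^k$.
\end{enumerate}
Condition (G1) fails with probability $\frac1m$. For (G2) with $k \geq 1$, observe that $X = \mu_k(S_t \cap R)$ is a sum of independent $[0,1]$-valued random variables. By~\eqref{eq:many}, its mean $\nu$ satisfies $\nu \geq K/m \geq 8 \ln m \geq 6$. The Chernoff bound gives
\[ \Pr[X < 3] \leq \Pr[X \leq \nu/2] \leq e^{-\nu/8} \leq \frac1m \ . \]
As $w(S_t \cap R) \geq K^k X$, condition (G2) fails with probability at most $\frac1m$. By the union bound, for every period $t$ and item $i$, the probability that $t$ is good and $i \notin R$ is at least $1 - \frac3m$. By linearity of expectation, we can fix $R$ and $r$ for which
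\begin{equation} \label{eq:good}
\sum_{t \text{ good}} q_t(S_t \setminus R) \geq \left( 1 - \frac3m \right) \cdot \Psi(\cS) \geq \left( 1 - \frac3m \right) \cdot \opt \ .
\end{equation}

\paragraph{The construction.} Call an index $k \in \{-1,\dots,\ell\}$ a \emph{cut} if $k \equiv r \pmod m$ or $k \in \{-1,\ell\}$. Our plan visits one state $(k,t_k,Q_k)$ for each cut $k$, in increasing order, where
\[ Q_k = \{ i \in S_{t_k} \setminus R : w_i > K^k \} \ . \]
These are valid states, since $Q_{-1} = \emptyset$ and $|Q_k| \leq \mu_k(S_{t_k}) < K^2$ for $k \geq 0$.

For consecutive cuts $a < b$, we define the block from $(a,t_a,Q_a)$ to $(b,t_b,Q_b)$ as follows. From each run inside $(t_a,t_b]$ that has a good period, put the first such period in $P$. Set $A_{t_a} = \emptyset$ and, for $t \in (t_a,t_b]$,
\[ A_t = \begin{cases} S_{\bar t} \setminus R & \text{if } t \in P \ , \\ A_{t-1} & \text{otherwise.} \end{cases} \]
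These sets are nested. Every good period $t$ satisfies $A_t \supseteq S_t \setminus R$, because all of $S_{\bar t} \setminus R$ is present from the first good period of its run onward. Hence, the total value of the blocks is at least the left-hand side of~\eqref{eq:good}.

\paragraph{Analysis.} It remains to verify the three conditions for each block.
\begin{enumerate}
\item[(B1)] The block spans $b - a \leq m$ phases, each with at most $K^2$ runs, so $|P| \leq mK^2$. By construction, the sets $A_t$ change only in periods of $P$.

\item[(B2)] Let $t \in P$ lie in phase $k$, so that $a < k \leq b$. Since $Q_a \subseteq S_{t_a} \setminus R \subseteq A_t$, we have to show that $w(A_t) + \lambda_a \leq W_t$.

If $k = 0$, then $a = -1$ and $\lambda_a = 0$. Moreover, $S_{\bar t} = S_t$ by~\eqref{eq:run}, as all weights are at least~$1$. Thus $w(A_t) \leq w(S_t) \leq W_t$.

If $k \geq 1$, then~\eqref{eq:run} and (G2) give
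\[ w(A_t) \leq w(S_t) + w(S_{\bar t} \setminus S_t) - w(S_t \cap R) \leq W_t - 2K^k \ , \]
so it suffices to show that $\lambda_a \leq 2K^k$. This is clear for $a = -1$. Otherwise $a \equiv r \pmod m$, so (G1) rules out $k = a+1$. Hence $k \geq a+2$, and $\lambda_a = 2K^{a+2} \leq 2K^k$.

\item[(B3)] We have $A_{t_b} \cup Q_a \subseteq S_{t_b} \setminus R$, and every item of the latter set outside $Q_b$ weighs at most $K^b$. Consequently,
\[ w\big( (A_{t_b} \cup Q_a) \setminus Q_b \big) \leq K^b \mu_b(S_{t_b}) < K^{b+2} = \lambda_b / 2 \ . \]
Adding $\lambda_a \leq \lambda_b/2$ gives (B3). \qed
\end{enumerate}

\subsection{Proof of Lemma~\ref{lem:dp}: The dynamic program} \label{subsec:dp}

We use the following known result \citep{FC84,PR12}, whose proof is recalled in Appendix~\ref{app:knapsack}.

\begin{lemma} \label{lem:knapsack}
Consider maximizing a linear function of $N$ binary variables that are partitioned into groups. At most one variable in each group may equal $1$, and there are $d \geq 1$ further linear ``$\leq$'' constraints. All coefficients and right-hand sides are non-negative. Then, a $(1-\frac1m)$-approximate solution can be found in time $(N+1)^{dm}$ times a polynomial in the input size.
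\end{lemma}

\paragraph{Computing a block.} Fix states $v = (a,s,Q)$ and $v' = (b,u,Q')$ with $a < b$ and $s \leq u$, and a set $P \subseteq (s,u]$ of at most $mK^2$ periods. For $i \in [n]$ and $\tau \in P$, let $x_{i\tau} \in \{0,1\}$ indicate that $i \in A_\tau \setminus A_{\tau-1}$. The variables of each item form a group. The value of the block is $\sum_{i,\tau} (q_{i\tau} + \dots + q_{iu})\, x_{i\tau}$, and conditions (B2) and (B3) read
\begin{align*}
\sum_{i \notin Q} \ \sum_{\tau \in P : \tau \leq t} w_i x_{i\tau} & \leq W_t - \lambda_a - w(Q) \qquad \text{for all } t \in P \ , \\
\sum_{i \notin Q \cup Q'} \ \sum_{\tau \in P} w_i x_{i\tau} & \leq \lambda_b - \lambda_a - w(Q \setminus Q') \ .
\end{align*}
If some right-hand side is negative, there is no block with this $P$. Otherwise, Lemma~\ref{lem:knapsack} applies with $N \leq nT$ and $d \leq mK^2+1$. We try every $P$, store the best block found, and let $f(v,v')$ be its value. Thus, $f(v,v')$ is at least $1-\frac1m$ times the value of every block from $v$ to $v'$. For pairs of states joined by no block, we put $f(v,v') = -\infty$.

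\paragraph{Recursive equations.} Every block increases the first coordinate of the state, so the stored blocks form an acyclic graph on the states. Let $F(v)$ be the maximum value of a path from $(-1,0,\emptyset)$ to $v$, or $-\infty$ if there is none. Then $F(-1,0,\emptyset) = 0$, and all other states satisfy
\[ F(v') = \max_{v} \left\{ F(v) + f(v,v') \right\} \ . \]
We evaluate $F$ in increasing order of the first coordinate, and return the best path that ends at a state with period $T$. Replacing each block of a maximum-value plan by the stored block between the same states loses at most a $\frac1m$-fraction of its value. The returned plan is at least as good.

\paragraph{Running time.} There are at most $(\ell+2)(T+1)(n+1)^{K^2}$ states. For each pair of states, we try at most $(T+1)^{mK^2}$ sets $P$, and each call to Lemma~\ref{lem:knapsack} takes time $(nT)^{O(m^2K^2)} \cdot |\cI|^{O(1)}$. Since $m^2K^2 = O(m^4 \log^2 m) = O(1/\eps^5)$, the total is $(nT)^{O(1/\eps^5)} \cdot |\cI|^{O(1)}$. \qed

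\appendix

\section{Additional Proof from Section~\ref{sec:ptas}} \label{app:knapsack}

\begin{proof}[Proof of Lemma~\ref{lem:knapsack}]
We follow \citet{PR12}. Identify a solution with the set of variables equal to $1$, and let $c(\cdot)$ be the objective. Enumerate all feasible solutions $G$ with $|G| \leq dm$; there are at most $(N+1)^{dm}$ sets to try. Whenever $|G| = dm$, extend $G$ as follows. Keep only the variables whose group is disjoint from $G$ and whose objective coefficient is at most $c(G)/(dm)$. Subtract the contribution of $G$ from the right-hand sides, compute an optimal basic solution of the linear relaxation, and add to $G$ the variables that equal $1$. All solutions obtained are feasible, and we return the best one.

If an optimal solution has at most $dm$ variables, it is enumerated. Otherwise, let $G$ consist of its $dm$ variables with the largest objective coefficients. Its remaining variables are feasible for the relaxation, so $c(G)$ plus the value of the relaxation is at least the optimum.

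Suppose that the relaxation has $g$ groups. After adding slack variables it has $g+d$ equations, so a basic solution has at most $g+d$ positive variables. Counting its slack variable, every group has at least one positive variable, and a group with a fractional variable has at least two. Hence, at most $d$ groups are fractional. Each of them contributes at most $c(G)/(dm)$ to the objective, so discarding them loses at most $c(G)/m$, which is at most a $\frac1m$-fraction of the optimum.
\end{proof}

\end{document}
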